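\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposal}[theorem]{Proposal}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}\newcommand{\PP}{\mathbb P}\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}\newcommand{\cO}{\mathcal O}\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
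\newcommand{\fg}{\mathfrak g}\newcommand{\fb}{\mathfrak b}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\ff}{\mathfrak f}\newcommand{\fF}{\mathfrak F}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sS}{\mathsf S}
\newcommand{\Perf}{\mathsf{Perf}}\newcommand{\Coh}{\mathsf{Coh}}\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\St}{\mathsf{St}}\newcommand{\Gr}{\mathsf{Gr}}\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\Perv}{\mathsf{Perv}}\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\BAR}{\mathsf{Bar}}\newcommand{\pt}{\mathsf{pt}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator*{\colim}{colim}

\title{Holomorphic discs and 3d mirror symmetry for flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

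\begin{document}
\maketitle

\begin{abstract}
Three-dimensional mirror symmetry predicts that perverse schobers on the flag variety of a reductive group $G$ are equivalent to coherent sheaves of categories on the flag variety of the Langlands dual group $\check G$. We formulate and prove the part of this prediction attached to the open Schubert cell, for every $G$. We also prove its Whittaker-twisted variants, whose mirrors are the partial flag varieties $\check G/\check P$. On the A-side we use a 2-category whose 2-morphisms are holomorphic discs. On the affine line it recovers the corresponding part of the 2-category of spherical functors.

The main step is an equivalence of $\EE_2$-algebras between the chains on the moduli spaces of $G$-monopoles and the endomorphisms of the unit in a coherent convolution category for $\check G$. In particular, the big cell of $\check G/\check P$, with the nonlinear action of the nilpotent Lie algebra, can be read off from the topology of monopoles.
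\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A three-dimensional field theory with $\mathcal N=4$ supersymmetry has two topological twists, and \bit{3d mirror symmetry} \cite{IS} matches the A-twist of one theory with the B-twist of another. The boundary conditions of each twist form a 2-category, so the duality should be an equivalence of 2-categories. Teleman \cite{Te} described such an equivalence for pure gauge theory. Gammage, Hilburn and Mazel-Gee \cite{GHM} proved one for abelian gauge theories with matter. They modelled A-branes by perverse schobers \cite{KS} and B-branes \cite{KRS} by coherent sheaves of categories. Gammage and Hilburn \cite{GH} extended this to hypertoric varieties and conjectured an equivalence for every dual pair of symplectic resolutions.

The most important dual pair is not abelian. It consists of the cotangent bundles of the flag varieties of $G$ and $\check G$. It comes from the theory $T[G]$ of \cite{GW}, and it underlies Koszul duality for category $\cO$ \cite{BGS}. The abelian methods do not reach it. They assemble everything from spherical functors in one variable, whereas the Schubert divisor is far from having normal crossings.

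In this paper we prove a mirror equivalence of 2-categories for this pair, for every reductive group. It concerns the open Schubert cell on the A-side and the closed one on the B-side. We state the results in \S\ref{ss:overview}. In \S\ref{ss:context} we explain what part of the conjecture they cover and how they relate to earlier work.

\subsection{Mathematical overview}\label{ss:overview}

A perverse schober on a space with a divisor should have a generic stalk, on which loops in the complement of the divisor act by autoequivalences. It should also restrict to any holomorphic disc whose boundary avoids the divisor. The spherical functors on the disc then give a natural transformation between the boundary monodromy and the identity. This expectation suggests the following definition.

\begin{definition}
Let $\cY$ be a complex algebraic stack with a dense open point. Let $X\to\cY$ be a torsor for a torus $T$ with cocharacter lattice $\Lambda$. For $D\subset\CC$ open and $\alpha\in\Lambda$, let $\Disc_\alpha(D)$ be the space of holomorphic maps $D\to\cY$ which send all but finitely many points to the open point, and along which the torsor has degree $\alpha$. Maps defined on disjoint discs can be glued. In the examples below, this makes $\bigoplus_\alpha C_*(\Disc_\alpha(\CC))$ a $\Lambda$-graded $\EE_2$-algebra, the \bit{disc algebra} of $X$.
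\end{definition}

The perfect graded modules over the disc algebra form a monoidal category. Its generators are indexed by the loops $\Lambda=\pi_1T$ in the open stratum of $X$, and the morphisms between them are chains on spaces of discs.

\begin{example}\label{ex:line}
Let $X=\CC$ and $\cY=\CC/\CC^\times$. Then $\Disc_n(\CC)=\Sym^n\CC$, so the disc algebra is $\kk[x]$ and its graded modules are filtered vector spaces. By \cite[Theorem A and \S2.2]{GHM}, this is the endomorphism category of the spherical functor which corepresents the generic stalk. Its module categories therefore form the part of the 2-category of spherical functors generated by that object. Passing to this part is called \emph{microrestriction} in \cite{GH}. Taking products gives the same statement for $\CC^n$ with its toric stratification.
\end{example}

Now let $G$ be a connected reductive group, with opposite Borel subgroups $TU$ and $TU^-$. Take $X=U\backslash G/U^-$ and $\cY=X/T$. Then $\Disc_\alpha(\CC)$ is the space $Z^\alpha$ of based maps of degree $\alpha$ from $\PP^1$ to the flag variety. It is also known as the \bit{open zastava space}, or as the moduli space of framed monopoles of charge $\alpha$. It carries one residue function $\chi_j$ for each simple root. For a set $J$ of simple roots, we put
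\[
Z^\alpha_J:=\bigcup_{j\in J}\{\re\chi_j<0\}\subset Z^\alpha,
\qquad
\sA_J:=\bigoplus_\alpha C_*(Z^\alpha,Z^\alpha_J)[-2|\alpha|]~,
\]
where $|\alpha|$ is the height. We show in \S\ref{ss:discalg} that $\sA_J$ is a graded $\EE_2$-algebra. For $J=\emptyset$ it is the disc algebra, up to an even regrading which does not change its category of graded modules. In general, relative chains are the Betti form of the twist by the exponential of $\sum_{j\in J}\chi_j$.

On the dual side, $J$ determines a parabolic subgroup $\check P_J\supset\check B$. The stack $Y_J:=\check B\backslash\check G/\check P_J$ has a unique closed point $B\check B\to Y_J$.

\begin{proposal}\label{proposal}
We model perverse schobers on $U\backslash G/U^-$, with Whittaker twist $J$ and microrestricted to the open stratum, by the 2-category
\[
\Perv^{(2)}_\circ(G,J):=\Mod_{\Perf(\sA_J)}(\St)~.
\]
For B-branes supported on the conormal to the closed point of $Y_J$ we use the definition of \cite[\S0.2]{GHM}, namely module categories for the convolution category:
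\[
\IndCoh^{(2)}_\circ(Y_J):=\Mod_{\Coh(B\check B\times_{Y_J}B\check B)}(\St)~.
\]
\end{proposal}

\begin{mainthm}\label{thm:A}
For every connected reductive group $G$ and every set $J$ of simple roots, there is an equivalence of monoidal categories
\[
\Perf(\sA_J)\simeq\Coh(B\check B\times_{Y_J}B\check B)~.
\]
Hence there is an equivalence of 2-categories
\[
\Perv^{(2)}_\circ(G,J)\simeq\IndCoh^{(2)}_\circ(\check B\backslash\check G/\check P_J)~.
\]
\end{mainthm}

We deduce this from a statement about algebras. Let $\fn$ be the nilradical of the Lie algebra of $\check B$. Let $\cO_J$ be the ring of functions on the opposite big cell of $\check G/\check P_J$, on which $\fn$ acts by vector fields. Write $\DD$ for the Koszul dual of an augmented $\EE_2$-algebra.

\begin{mainthm}\label{thm:B}
There is an equivalence of $\Lambda$-graded $\EE_2$-algebras
\[
\sA_J\simeq C^*(\fn,\DD\cO_J)~.
\]
\end{mainthm}

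The cohomology groups of the right-hand side depend only on the tangent space of $\check G/\check P_J$ at the $\check B$-fixed point. The $\EE_2$-structure remembers much more. We construct an action of $\fn$ on $\DD\sA_J$ from the residue functions, and prove the following.

\begin{mainthm}\label{thm:C}
There is an $\fn$-equivariant isomorphism of graded algebras $H^0(\DD\sA_J)\cong\cO_J$.
\end{mainthm}

\begin{example}
Let $G=SL_2$ and $J=\emptyset$. Then $Z^\alpha$ is a space of rational functions. The cohomology of $\sA_\emptyset$ is generated by a point class $x$ and a circle class $\xi$ in $Z^1=\CC\times\CC^\times$. The algebra is not commutative, since $\{x,x\}=2\xi x$. This bracket is mirror to the vector field $z^2\partial_z$ by which $\fn$ acts near its fixed point on $\PP^1$.
\end{example}

The proof has three steps. First, Raskin's computation of Whittaker cohomology gives a map $\sA_J\to C^*(\fn)$, and with it an action of $\fn$ on $H^0(\DD\sA_J)$. Second, we find two families of relations for this action. One comes from the torus action on monopoles and the other from the equation of the boundary of zastava space. These relations force an equivariant map $\cO_J\to H^0(\DD\sA_J)$, which is adjoint to the map in Theorem~\ref{thm:B}. Third, we show by induction on the charge that this map is an equivalence.

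\subsection{Categories $\cO$ and earlier work}\label{ss:context}

The whole 2-category $\cO$ of the flag variety should have one generator for each Schubert cell. Theorem~\ref{thm:A} identifies the sub-2-categories generated by one of them on each side. We do not construct the A-side generators for the smaller cells, so we do not prove the whole conjecture of \cite{GH}. Proposal~\ref{proposal} is a definition, and we compare it with existing definitions only in Example~\ref{ex:line}. A different, microlocal approach to schobers along singular hypersurfaces is being developed by Okitani \cite{Ok}. Theorems~\ref{thm:B} and~\ref{thm:C} do not depend on any proposal.

The action of little discs on monopole spaces goes back to Boyer and Mann \cite{BM}. The link between the homology of such moduli spaces and boundary conditions in 3d gauge theory is the theme of \cite{BDGHK}. When $J$ contains all simple roots, Theorem~\ref{thm:B} is a Betti form of a theorem of Raskin \cite{Ra}, which we use as an input. For $J=\emptyset$, the underlying isomorphism of cohomology groups can be extracted from the equivalence of Arkhipov, Bezrukavnikov and Ginzburg \cite{ABG}, and we do not claim it as new. That equivalence is not monoidal, and we do not use it.

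The space $H^0(\DD\sA_\emptyset)$ has a basis of Mirkovi\'c--Vilonen cycles. Baumann, Kamnitzer and Knutson \cite{BKK} identified the fusion product of these cycles with multiplication in $\cO_\emptyset$. The closest de Rham relatives of our results are the work of Braverman and Gaitsgory \cite{BG} and the semi-infinite Satake equivalence \cite{CR,GLC3}. We do not know how to derive Theorem~\ref{thm:B} from them. Comparing factorization algebras one diagonal at a time is an idea we take from Gaitsgory \cite{Ga}.

\subsection{Notation and conventions}

Categories are $\infty$-categories, coefficients are in $\kk=\CC$, and complexes are graded cohomologically. We write $\St$ for the 2-category of small idempotent-complete $\kk$-linear stable categories, and $\Gr$ for the category of $\Lambda$-graded complexes.

Fraktur letters $\fg\supset\fp_J\supset\fb\supset\fn$ denote Lie algebras on the \emph{dual} side. Replacing $\fg$ by its derived algebra changes none of our constructions, so we take it to be semisimple. Its simple roots $\alpha_1,\dots,\alpha_r\in\Lambda$ are the simple coroots of $G$. We write $\Lambda_+$ for the monoid they generate, and $\Lambda_J$ for the submonoid generated by the $\alpha_j$ with $j\in J$.

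Let $e_i,h_i,f_i$ be Chevalley generators, and let $a_{ij}=\alpha_j(h_i)$. Normalize the invariant form so that the short roots of each simple factor have square length $2$. Put $\kappa_{ij}=(\alpha_i,\alpha_j)$ and $d_i=\kappa_{ii}/2$, so that $\kappa_{ij}=d_ia_{ij}$. When $\fn$ acts on an algebra, we write $v_x$ for the derivation given by $x\in\fn$, and $v_i:=v_{e_i}$.

We use Kostant's theorem \cite{Ko}: if $V$ is irreducible of highest weight $\lambda$, then the weights of $H^p(\fn,V)$ are the $\sigma(\lambda+\rho)-\rho$, for $\sigma$ of length $p$ in the Weyl group.

\section{Connected $\EE_2$-algebras}

In this section we explain how to build maps of graded $\EE_2$-algebras one weight at a time. We then show how a map to $C^*(\fn)$ produces an action of $\fn$ on the Koszul dual.

\subsection{Cells}\label{ss:cells}

An $\EE_2$-algebra $E$ in $\Gr$ is \bit{connected} if its weights lie in $-\Lambda_+$ and its weight zero part is $\kk$. We write $E_\alpha$ for its part of weight $-\alpha$. Such an algebra is an algebra over a coloured operad. The colours are the nonzero elements of $\Lambda_+$, and the space of operations from $(\beta_1,\dots,\beta_n)$ to $\sum\beta_k$ is $\EE_2(n)$.

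\begin{definition}
Restrict $E$ to the colours $\beta<\alpha$, and extend it freely back to all colours. We write $L_\alpha E$ for the $\alpha$-component of the result, and $Q_\alpha E$ for the cofiber of $L_\alpha E\to E_\alpha$.
\end{definition}

\begin{lemma}\label{lem:cells}
A map $E\to E'$ defined on the colours $\beta<\alpha$ extends to the colour $\alpha$ if $\Hom(H^{p-1}Q_\alpha E,H^pE'_\alpha)=0$ for all $p$. Moreover, $QE:=\bigoplus_\alpha Q_\alpha E$ is the complex of derived indecomposables of $E$.
\end{lemma}

\begin{proof}
Among the colours $\leq\alpha$, the only operations with an input of colour $\alpha$ are the unary ones, which form a contractible space. So an algebra on these colours consists of an algebra $E$ on the colours $<\alpha$, a complex $E_\alpha$, and a map $L_\alpha E\to E_\alpha$. Extending a map of algebras therefore amounts to extending $L_\alpha E\to L_\alpha E'\to E'_\alpha$ over $E_\alpha$. The obstruction is a map $Q_\alpha E[-1]\to E'_\alpha$. For the second claim, take $E'$ to be a trivial square-zero extension of $\kk$ by a complex of weight $-\alpha$.
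\end{proof}

\begin{observation}\label{obs:discs}
By \cite[Theorems 5.4.5.9 and 5.4.5.15]{HA}, $\EE_2$-algebras form the full subcategory of locally constant algebras over the discrete operad of open discs in $\CC$. For algebras over that operad, the free extension has $(D,\alpha)$-component
\begin{equation}\label{eq:latching}
\colim_{\{(D_k,\beta_k)\}}\ \bigotimes_kE_{\beta_k}(D_k)
\end{equation}
by \cite[\S3.1.3]{HA}. The colimit runs over the poset of families of at least two disjoint discs $D_k\subset D$, labelled by nonzero weights with sum $\alpha$. Whenever \eqref{eq:latching} is locally constant in $D$, it computes $L_\alpha E$.
\end{observation}

\subsection{Koszul duality}

Let $\cC$ be the derived category of $\Lambda$-graded $U(\fn)$-modules, with its usual tensor product. The functor $\Gr\to\cC$ giving a complex the trivial action is symmetric monoidal, and its right adjoint is $C^*(\fn,-)$. The forgetful functor $\cC\to\Gr$ preserves tensor products, colimits and internal homs.

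An augmented $\EE_2$-algebra $E$ in $\Gr$ or $\cC$ has a \bit{Koszul dual} $\DD E$. By definition, an algebra map $E'\to\DD E$ is an algebra map $E\otimes E'\to\kk$ which extends the augmentation of $E$. We use two standard facts.
\begin{itemize}
\item[(K1)] The object underlying $\DD E$ is the dual of the double bar construction $\BAR^2E\simeq\kk\oplus QE[2]$. The functor $\BAR^2$ preserves tensor products and commutes with colimit-preserving symmetric monoidal functors. See \cite[\S\S5.2.3, 5.2.5]{HA} and \cite[\S2]{Fr}.
\item[(K2)] If $\cO$ is a polynomial algebra on finitely many generators of degree zero and positive weight, then $\cO\to\DD\DD\cO$ is an equivalence. This is \cite[Theorem 4.4.5]{DAGX}, applied after shifting each weight by a large even multiple of its height.
\end{itemize}
For connected $E$, the weights of $\DD E$ lie in $\Lambda_+$, and $H^j(\DD E)_\alpha=(H^{2-j}Q_\alpha E)^*$ for $\alpha\ne0$. We put $R(E):=H^0(\DD E)$, a commutative algebra. We call $E$ \bit{admissible} if $H^pQE=0$ for $p>2$, so that $\DD E$ lies in nonnegative degrees.

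\begin{construction}\label{con:map}
Let $E$ be connected, and let $w:E\to C^*(\fn)$ be a map of graded $\EE_2$-algebras. Then $w$ is an augmentation of $E$ regarded as an algebra in $\cC$ with trivial action. The corresponding Koszul dual $\DD_wE$ is an algebra in $\cC$ whose underlying algebra in $\Gr$ is $\DD E$. So $\fn$ acts on $R(E)$ by derivations.

Suppose that $E$ is admissible. Since $\tau^{\leq0}$ is laxly monoidal, we have a map $R(E)=\tau^{\leq0}\DD_wE\to\DD_wE$ of algebras in $\cC$. Let $\cO$ be a $\Lambda_+$-graded commutative algebra with $\cO_0=\kk$ and an action of $\fn$, and let $\varphi:\cO\to R(E)$ be an equivariant graded algebra map. Then $\varphi$ gives a pairing $E\otimes\cO\to\kk$ in $\cC$, whose restriction to $\cO$ is the unique augmentation. It therefore gives a map $E\to\DD\cO$ in $\cC$, which is to say a map
\[
f_\varphi:E\longrightarrow C^*(\fn,\DD\cO)
\]
of graded $\EE_2$-algebras lifting $w$.
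\end{construction}

We need two ways of finding relations in $R(E)$.

\begin{lemma}\label{lem:cocycle}
Let $E$ be admissible, with a map $w$ as above. Suppose that the circle acts on $E$, and let $\delta:H^pE\to H^{p-1}E$ be the induced operator. Then there is a weight zero 1-cocycle $c:\fn\to R(E)$ for which $c(e_i)\in R(E)_{\alpha_i}=H^2(E_{\alpha_i})^*$ is, up to sign, the functional $x\mapsto\langle w(\delta x),e_i\rangle$.
\end{lemma}

\begin{proof}
Composing $w$ with the action gives a loop in the space of augmentations of $E$ in $\cC$. Since $\kk^{S^1}$ is the trivial square-zero extension $\kk\oplus\kk[-1]$, this loop is a derivation with values in $\kk[-1]$. By (K1), it defines a weight zero class in $H^1(\fn,M)$, where $M$ is the augmentation ideal of $\DD_wE$.

Now $M$ lies in nonnegative degrees and has no weight zero part. So the weight zero part of $H^1(\fn,M)$ is the space of weight zero cocycles $\fn\to H^0M$. Restricting the derivation to $E_{\alpha_i}$ corresponds to projecting $M$ onto its quotient of weight $\alpha_i$, and this gives the value at $e_i$.
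\end{proof}

Call $(E,w)$ \bit{standard} if each $H^*(E_{\alpha_i})$ has a basis $\xi_i,x_i$, in degrees $1$ and $2$, with $w(\xi_i)$ dual to $e_i$. The height one part of $E$ is then $E_{(1)}=W[-1]\oplus P[-2]$, where $W$ is spanned by the $\xi_i$ and $P$ by the $x_i$. Let $z_i\in R(E)_{\alpha_i}$ be dual to $x_i$.

The height two part of $\bigoplus_\alpha L_\alpha E$ is $L_{(2)}=(C_*(S^1)\otimes E_{(1)}^{\otimes2})_{\Sigma_2}$. Hence
\[
H^3L_{(2)}=(W\otimes P)\oplus\Sym^2P~,
\]
spanned by the products $\xi_kx_l$ and the brackets $\{x_k,x_l\}$. Define functionals $t_{ij}$ and $s_{ij}$ on this space, vanishing on brackets and on products respectively, by
\[
t_{ij}(\xi_kx_l)=\delta_{ik}\delta_{jl},\qquad
s_{ij}(\{x_k,x_l\})=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}~.
\]
The connecting map $H^2Q\to H^3L$ has a dual $\partial:(H^3L_{(2)})^*\to R(E)$. It kills every functional which factors through $H^3E$.

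\begin{lemma}\label{lem:height2}
There are scalars $a$ and $b$, the same for all standard pairs $(E,w)$, such that $z_iz_j=a\,\partial s_{ij}$ and $v_i(z_j)=b\,\partial t_{ij}$ for all $i,j$.
\end{lemma}

\begin{proof}
Grade by height only. Let $\ff\to\fn$ be the free Lie algebra on $W^*$, so that $C^*(\ff)\simeq\kk\oplus W[-1]$. The composite $E\to C^*(\fn)\to C^*(\ff)$ factors through the truncation $\bar E=\kk\oplus E_{(1)}$, by the projection onto $\kk\oplus W[-1]$. We obtain an $\ff$-equivariant algebra map $R(\bar E)\to R(E)$. In height one it is the identity of $P^*$. In height two we have $Q\bar E=L_{(2)}[1]$, and the map is $\partial$.

It thus suffices to treat $\bar E$, which does not depend on $E$. The group $GL(P)\times GL(W)$ acts on $\bar E$, on $\ff$, and on the projection. So the product $\Sym^2P^*\to(H^3L_{(2)})^*$ and the action $W^*\otimes P^*\to(H^3L_{(2)})^*$ are equivariant for this group. Schur's lemma gives the result.
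\end{proof}

\section{The dual flag variety}

\subsection{The convolution category}

The ring $\cO_J$ is a commutative algebra in $\cC$, augmented at the $\check B$-fixed point. We put
\[
\sS_J:=\DD\cO_J\in\cC,\qquad\sB_J:=C^*(\fn,\sS_J)~.
\]
Since $\cO_J$ is polynomial, $H^{2p}\sS_J=\Sym^p(\fg/\fp_J)$ and the odd cohomology vanishes. The unit and augmentation of $\sS_J$ give algebra maps $C^*(\fn)\to\sB_J\to C^*(\fn)$. We use the second as the map $w$ for $\sB_J$.

\begin{proposition}\label{prop:spectral}
There is a monoidal equivalence $\Coh(B\check B\times_{Y_J}B\check B)\simeq\Perf(\sB_J)$.
\end{proposition}

\begin{proof}
The fiber product is $(\pt\times_{\check G/\check P_J}\pt)/\check B$. The \v Cech nerve of the fixed point depends only on its formal neighbourhood. It is therefore computed by the augmentation $\cO_J\to\kk$, compatibly with the grading and the action of $\fn$. Since $\Perf(B\check B)$ embeds fully faithfully in $\cC$, the convolution category is a full monoidal subcategory of
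\[
\cM:=\Mod_{\kk\otimes_{\cO_J}\kk}(\cC)\simeq\End_{\Mod_{\cO_J}(\cC)}(\cC)~.
\]
Every coherent complex is an iterated extension of shifted characters pushed forward from the classical truncation $B\check B$. So this subcategory is the thick subcategory generated by the twists $\mathbf 1\langle\lambda\rangle$ of the unit, for $\lambda\in\Lambda$.

Let $E$ be an $\EE_2$-algebra in $\cC$. By \cite[\S4.8.5]{HA}, a map from $E$ to the internal endomorphisms of $\mathbf 1\in\cM$ is the same as a $\cC$-linear monoidal functor $\Mod_E(\cC)\to\cM$. This is an action of $\Mod_{E\otimes\cO_J}(\cC)$ on $\cC$ extending the action of $\Mod_{\cO_J}(\cC)$, or equivalently an algebra map $E\otimes\cO_J\to\kk$ extending the augmentation. Hence the internal endomorphism algebra of $\mathbf 1$ is $\sS_J$, and its graded endomorphism algebra is $\sB_J$. The resulting monoidal functor $\Perf(\sB_J)\to\cM$ sends $\sB_J\langle\lambda\rangle$ to $\mathbf 1\langle\lambda\rangle$, and it is fully faithful on these generators.
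\end{proof}

\begin{lemma}\label{lem:Bside}
The algebra $\sB_J$ has the following properties.
\begin{enumerate}
\item It is admissible. The pairing $\sB_J\otimes\cO_J\to\sS_J\otimes\cO_J\to\kk$ induces an $\fn$-equivariant isomorphism $\psi:\cO_J\to R(\sB_J)$.
\item If $\alpha\neq0$ is not a simple root, then $L_\alpha\sB_J\to\sB_{J,\alpha}$ is surjective on cohomology.
\item If $\alpha\in\Lambda_J$, then $\sB_{J,\alpha}\simeq C^*(\fn)_\alpha$. Otherwise $\sB_{J,\alpha}$ has Euler characteristic zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Filter $\sS_J$ by the heights of its weights. This is a multiplicative filtration by submodules, and $\fn$ acts trivially on the associated graded. So $\sB_J$ has a filtration, finite in each weight, with associated graded $C^*(\fn)\otimes\sS_J$. The map $\sB_J\to\sS_J$ is filtered, and it becomes the projection.

The complex $\BAR^2C^*(\fn)$ has a filtration with associated graded $\Sym(\fn^*[1])$, so in nonzero weights it lies in degrees $\leq-1$. By (K2), $\BAR^2\sS_J$ is the graded dual of $\cO_J$, in degree $0$. Hence the fiber of $\BAR^2\sB_J\to\BAR^2\sS_J$ lies in degrees $\leq-1$. Dualizing gives (1). The map $\psi$ is equivariant because the pairing is defined in $\cC$.

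(2) We show that $H^p\sB_{J,\alpha}\to H^pQ_\alpha\sB_J$ is zero. For $p>2$ the target vanishes. For $p\leq1$ the source is $H^p(\fn)_\alpha=0$. For $p=2$ the source is the weight $-\alpha$ part of $H^2(\fn)\oplus H^0(\fn,\fg/\fp_J)$. The second summand is spanned by the $f_j$ with $j\notin J$, so it does not contribute. The first comes from the algebra map $C^*(\fn)\to\sB_J$, and we saw above that $H^2QC^*(\fn)=0$.

(3) No weight of $\fg/\fp_J$ lies in $-\Lambda_J$, which gives the first claim. The generating function of the Euler characteristics is the product of $1-e^{-\beta}$ over the positive roots $\beta\in\Lambda_J$, since the factors for the other roots cancel.
\end{proof}

\begin{observation}\label{obs:ab}
The scalars $a$ and $b$ of Lemma~\ref{lem:height2} are nonzero. Indeed, $\sB_\emptyset$ is standard, and $R(\sB_\emptyset)\cong\cO_\emptyset$. In this ring $z_i^2\neq0$, and $v_i(z_i)$ is a nonzero multiple of $z_i^2$.
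\end{observation}

\subsection{Recognizing the big cell}

The action of $\fn$ on the big cell is governed by relations that involve only two simple roots at a time.

\begin{proposition}\label{prop:recognition}
Let $R$ be a $\Lambda_+$-graded commutative algebra with $R_0=\kk$, on which $\fn$ acts by derivations compatibly with the gradings. Suppose that elements $z_i\in R_{\alpha_i}$ satisfy
\begin{align}
v_i^{1-a_{ij}}(z_j)&=0&&\text{for }i\neq j,\label{eq:rel1}\\
d_iv_i(z_j)+d_jv_j(z_i)&=\kappa_{ij}z_iz_j&&\text{for all }i,j.\label{eq:rel2}
\end{align}
Then there is an $\fn$-equivariant graded algebra map $\cO_\emptyset\to R$ which sends the coordinate along $f_i$ to $z_i$.
\end{proposition}

\begin{proof}
We work in the Lie algebra $\fn\ltimes(\fg\otimes R)$, and write $v_x$ for the elements of the first factor. The map $x\mapsto v_x+x$ is a homomorphism from $\fn$. Put
\[
E_i:=v_i+e_i+z_ih_i~.
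\]

We first check the Serre relations for the $E_i$. Fix $i\neq j$, and let $m=-a_{ij}$ and $u_i=\exp(z_if_i)$. Relation \eqref{eq:rel2} gives $v_i(z_i)=z_i^2$, and then
\begin{align*}
\Ad(u_i)E_i&=v_i+e_i+(z_i^2-v_i(z_i))f_i=v_i+e_i~,\\
\Ad(u_i)E_j&=v_j+e_j+z_jh_j+(a_{ji}z_iz_j-v_j(z_i))f_i
=v_j+e_j+z_jh_j+\tfrac{d_i}{d_j}v_i(z_j)f_i~.
\end{align*}
Apply $\ad(v_i+e_i)^{m+1}$ to the second line. It kills $v_j+e_j$. By \eqref{eq:rel1} and the binomial formula, it sends $z_jh_j$ to $-(m+1)a_{ji}v_i^m(z_j)e_i$, and it sends $v_i(z_j)f_i$ to $-m(m+1)v_i^m(z_j)e_i$. The total is zero, because $d_ja_{ji}=-md_i$. So $e_i\mapsto E_i$ extends to a graded homomorphism $\gamma$ from $\fn$.

Next we conjugate $\gamma$ to $x\mapsto v_x+x$. Suppose that $\gamma(x)=v_x+x+c(x)$, where $c$ takes values in $\fg\otimes R_{\geq k}$ and $R_{\geq k}$ is the part of height at least $k\geq1$. For $|\beta|=k$, the $R_\beta$-component of $c$ is a cocycle of weight $-\beta$ in $C^1(\fn,\fg)$, with coefficients in the vector space $R_\beta$. If it is a coboundary, we can remove it by conjugating by $\exp(y)$ for some $y\in\fg_{-\beta}\otimes R_\beta$. This changes the other components only in heights above $k$.

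For $k=1$ we conjugate by $\exp(\sum z_if_i)$. For $k\geq2$ we use Kostant's theorem. The weights of $H^1(\fn,\fg)$ are $\theta-(\theta(h_i)+1)\alpha_i$, where $\theta$ is the highest root of a simple factor. Such a weight lies in $-\Lambda_+$ only if $\theta=\alpha_i$, and then $\beta=2\alpha_i$. But after the first conjugation, the $R_{2\alpha_i}$-component of $c(e_i)$ is $(z_i^2-v_i(z_i))f_i=0$, and that of $c(e_j)$ for $j\neq i$ vanishes for weight reasons. So there is never an obstruction. The process stops because $\fg$ has finitely many weights.

We obtain a weight zero point $u$ of the opposite unipotent group, with coefficients in $R$, such that $\Ad(u^{-1})(v_x+x)=\gamma(x)$. Since $\gamma(x)-v_x\in\fb\otimes R$, this gives
\[
u^{-1}\bigl(v_x(u)+xu\bigr)\in\fb\otimes R\qquad\text{for all }x\in\fn~.
\]
This says exactly that the map $u:\operatorname{Spec}R\to\check G/\check B$ is $\fn$-equivariant. Its coordinate along $f_i$ is $z_i$.
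\end{proof}

\section{Discs in the flag variety}

\subsection{Zastava spaces}

A point of $Z^\alpha$, for $\alpha\in\Lambda_+$, is a rational map $\phi:\PP^1\dashrightarrow U$ with $\phi(\infty)=1$ whose extension to the flag variety has degree $\alpha$. Let $\phi_i$ be its image in the $i$th simple root subgroup, and let $\chi_i(\phi)$ be the sum of the residues of $\phi_i\,dz$ on $\CC$. We recall the following facts from \cite{BFGM,BDF}. They reduce to the case of a simple and simply connected group by taking products.
\begin{itemize}
\item[(Z1)] The variety $Z^\alpha$ is smooth, affine and connected, of dimension $2|\alpha|$. Pulling back the Schubert divisors gives a map $\pi$ to the space of coloured divisors of degree $\alpha$ on $\CC$. The open set $Z^\alpha(D)$ of points whose divisor is supported in $D$ is $\Disc_\alpha(D)$.
\item[(Z2)] For disjoint $D$ and $D'$, gluing gives isomorphisms $Z^\alpha(D\sqcup D')\cong\bigsqcup_{\beta+\beta'=\alpha}Z^\beta(D)\times Z^{\beta'}(D')$. They are associative and commutative, and each $\chi_i$ is additive under them.
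\item[(Z3)] The function $\chi_i$ is translation invariant, and it vanishes if $\alpha_i$ does not occur in $\alpha$. The adjoint torus $(\CC^\times)^r$ acts on $Z^\alpha$, compatibly with gluing. It preserves $\pi$ and scales $\chi_i$ by its $i$th coordinate. The map $(\pi,\chi_i)$ identifies $Z^{\alpha_i}$ with $\CC\times\CC^\times$.
\item[(Z4)] The central fiber $\fF^\alpha=\pi^{-1}(\alpha\cdot0)$ has dimension $|\alpha|$, and $\dim H_c^{2|\alpha|}(\fF^\alpha)=\dim U(\fn)_\alpha$. See \cite[Theorem 5.9]{BFGM}.
\item[(Z5)] There is an invertible function $F_\alpha$ on $Z^\alpha$ with the following property \cite[Theorem 1.6(2),(3)]{BDF}. Where the divisor consists of distinct points $p_s$, with colours $i_s$ and residues $y_s$, we have
\[
F_\alpha=\pm\prod_sy_s^{d_{i_s}}\prod_{s<t}(p_s-p_t)^{\kappa_{i_si_t}}~.
\]
\end{itemize}
We write $Z^\alpha_\diamond\subset Z^\alpha$ for the open set where the divisor has at least two distinct points. By translation, its complement is $\CC\times\fF^\alpha$.

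\subsection{The disc algebras}\label{ss:discalg}

\begin{lemma}\label{lem:locconst}
For discs $D\subset D'$, the inclusion $Z^\alpha(D)\subset Z^\alpha(D')$ is a weak equivalence. It remains one after intersecting with $Z^\alpha_J$, with $Z^\alpha_\diamond$, or with both.
\end{lemma}

\begin{proof}
A biholomorphism $g$ between open subsets of $\CC$ acts on these spaces by $\phi\mapsto\rho(g')\cdot(\phi\circ g)$, where $\rho$ is the diagonal cocharacter of $(\CC^\times)^r$. This replaces $\phi_i\,dz$ by its pullback, so it preserves every $\chi_i$.

Suppose that $D'$ is the unit disc or $\CC$, and that $D$ is a concentric disc. Contraction towards the centre preserves all the subspaces in question, and it moves any compact subset of $Z^\alpha(D')$ into $Z^\alpha(D)$. This proves the claim in that case. By the Riemann mapping theorem, the claim then holds for a basis of neighbourhoods of any point in any disc. In general, choose discs $D_0\subset D_0'\subset D\subset D'$ such that the claim holds for $D_0\subset D$ and for $D_0'\subset D'$, and apply the two-out-of-six property.
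\end{proof}

By (Z2) and (Z3), the spaces $Z^\alpha(D)$ with the functions $\re\chi_i$ form a graded algebra over the operad of discs, with values in the category $\cP$ of Appendix~\ref{app}. We apply the symmetric monoidal functor $\Theta_J$ of Lemma~\ref{lem:theta} and shift the $\alpha$-component by $-2|\alpha|$. The result is locally constant by Lemma~\ref{lem:locconst}. It is the connected $\EE_2$-algebra $\sA_J$, with
\[
H^p\sA_{J,\alpha}=H_{2|\alpha|-p}(Z^\alpha,Z^\alpha_J)~.
\]
For $J\subset J'$ there is an algebra map $\sA_J\to\sA_{J'}$. We write $\sA:=\sA_\emptyset$, and we write $\Upsilon$ for $\sA_J$ when $J$ contains all simple roots. We let $x_i$ and $\xi_i$ be the classes in $\sA_{\alpha_i}$ of a point and of the circle in $Z^{\alpha_i}=\CC\times\CC^\times$.

\begin{proposition}\label{prop:Q}
The map $L_\alpha\sA_J\to\sA_{J,\alpha}$ is induced by the inclusion $Z^\alpha_\diamond\subset Z^\alpha$, and
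\[
H^pQ_\alpha\sA_J=H_{2|\alpha|-p}(Z^\alpha,Z^\alpha_J\cup Z^\alpha_\diamond)\cong H_c^{2|\alpha|+p-2}(\fF^\alpha\setminus Z^\alpha_J)~.
\]
In particular, $\sA_J$ is admissible, the map $R(\sA_J)\to R(\sA)$ is injective, and $\dim R(\sA)_\alpha=\dim\cO_{\emptyset,\alpha}$.
\end{proposition}

\begin{proof}
The terms of \eqref{eq:latching} are the relative chains on the open subsets $\prod_kZ^{\beta_k}(D_k)$ of $Z^\alpha_\diamond\cap Z^\alpha(D)$. For each point of the latter space, the families whose open set contains it form a nonempty codirected poset, as one sees by taking small discs around the points of the divisor. By the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, the colimit is the relative chain complex of $Z^\alpha_\diamond\cap Z^\alpha(D)$. It is locally constant by Lemma~\ref{lem:locconst}, so Observation~\ref{obs:discs} applies.

The second isomorphism is Poincar\'e duality in $Z^\alpha$ for the closed subset $\CC\times(\fF^\alpha\setminus Z^\alpha_J)$. The remaining claims follow from (Z4), since restriction to a closed subset is surjective on $H_c^{2|\alpha|}(\fF^\alpha)$.
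\end{proof}

\subsection{Estimates in low degrees}

Our main input from geometric representation theory is the following. Let $\chi=\sum_i\chi_i$.

\begin{theorem}[{\cite[Theorem 4.6.1]{Ra}}]\label{thm:raskin}
The direct image under $\pi$ of the exponential D-module of $\chi$ on $Z^\alpha$ is the degree $\alpha$ part of the Chevalley factorization algebra of $\fn$.
\end{theorem}

We use only two numerical consequences. On the affine line, this Chevalley D-module has de Rham cohomology $\bigoplus_pH_p(\fn)_\alpha[p]$, and its $!$-fiber at $\alpha\cdot0$ is $\bigoplus_j(\wedge^j\fn)_\alpha[-j]$; see \cite{BG,Ra}. The function $\chi$ is homogeneous for $\rho$. So cohomology with exponential coefficients, with or without supports in $\CC\times\fF^\alpha$, is cohomology relative to $\{\re\chi<0\}$, by the comparison of the algebraic and topological Fourier transforms for monodromic modules \cite{Br}. By Lemma~\ref{lem:homog}, we may replace this set by $\bigcup_i\{\re\chi_i<0\}$. Thus, for $\alpha\neq0$,
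\begin{equation}\label{eq:raskin}
\dim H^p\Upsilon_\alpha=\dim H^p(\fn)_\alpha~,\qquad
\dim H^pQ_\alpha\Upsilon=\dim(\wedge^{2-p}\fn)_\alpha~.
\end{equation}

\begin{lemma}\label{lem:Aside}
Suppose that $\alpha\notin\Lambda_J$ is not a simple root.
\begin{enumerate}
\item We have $H^p\sA_{J,\alpha}=0$ for $p\leq1$.
\item The complex $\sA_{J,\alpha}$ has Euler characteristic zero.
\item The map $L_\alpha\sA_J\to\sA_{J,\alpha}$ is surjective on cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:raskin}, $H^p\Upsilon_\alpha=0$ for $p\leq1$. So it suffices to show that $H^p\sA_{I,\alpha}\to H^p\sA_{I',\alpha}$ is injective for $p\leq1$, whenever $I'=I\sqcup\{j\}$. For this we show that $H_n(Z^\alpha_{I'},Z^\alpha_I)=0$ for $n\geq2|\alpha|-1$.

Let $V=\chi_j^{-1}(-1)$, and let $V'\subset V$ be the locus where $\sum_{i\in I}\chi_i=-1$. By excision and the torus action, the group in question is $H_n(V,V\cap Z^\alpha_I)$. By Lemma~\ref{lem:homog} and the torus action again, it is $H_n(V,V')$. By homogeneity, $V$ and $V'$ are empty or smooth affine varieties of dimensions $2|\alpha|-1$ and $2|\alpha|-2$. Translation splits off a factor of $\CC$ from each. A smooth affine variety has no homology above its complex dimension, so the claim follows.

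(2) Let the circle act through the cocharacter of $(\CC^\times)^r$ whose coordinates are $0$ in $J$ and $1$ outside $J$. It preserves $Z^\alpha_J$ and $Z^\alpha_\diamond$. By (Z5), it scales $F_\alpha$ with a weight $m$ which is positive, since $\alpha\notin\Lambda_J$.

On both $H^*\sA_{J,\alpha}$ and $H^*Q_\alpha\sA_J$, let $\delta$ be the operator of degree $-1$ given by the circle action. Let $\eta$ be the operator of degree $+1$ given by cap product with the class of $\frac1{2\pi i}d\log F_\alpha$. They commute with the map between these two groups, and they satisfy
\[
\delta^2=0~,\qquad\delta\eta+\eta\delta=\pm m~.
\]
So $\delta$ is acyclic, which gives (2).

(3) We show that $H^p\sA_{J,\alpha}\to H^pQ_\alpha\sA_J$ is zero. By (1) and admissibility, only $p=2$ is in question. For $y\in H^2\sA_{J,\alpha}$ we have $\delta y=0$ by (1), so $\pm my=\delta\eta y$. The image of $\eta y$ lies in $H^3Q_\alpha\sA_J=0$. Hence $y$ maps to zero.
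\end{proof}

\section{The mirror equivalence}

\subsection{The action of the dual Lie algebra}

\begin{lemma}\label{lem:w}
There is an equivalence of graded $\EE_2$-algebras $\Upsilon\to C^*(\fn)$ which sends each $\xi_i$ to the class dual to $e_i$.
\end{lemma}

\begin{proof}
The complex $\Upsilon_{\alpha_i}$ is spanned by $\xi_i$, so the map is prescribed in simple weights. We extend it by induction on height, using Lemma~\ref{lem:cells}. Let $\alpha$ be nonsimple. By \eqref{eq:raskin}, the obstruction lies in
\[
\bigoplus_p\Hom\bigl((\wedge^{3-p}\fn)_\alpha,\,H^p(\fn)_\alpha\bigr)~.
\]
The source vanishes for $p\geq3$ and the target for $p\leq1$. For $p=2$, the target is nonzero only if $\alpha=\alpha_j+(1-a_{ij})\alpha_i$ with $i\neq j$. This is not a root, so then the source vanishes. Hence the map exists.

Suppose that it is an equivalence in the weights below $\alpha$. Then it is an equivalence on $L_\alpha$. By Lemma~\ref{lem:Bside}(2), with $J$ the set of all simple roots, it is surjective on cohomology in weight $\alpha$. By \eqref{eq:raskin} it is bijective.
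\end{proof}

We now equip each $\sA_J$ with the map $w:\sA_J\to\Upsilon\to C^*(\fn)$. So $\fn$ acts on each $R(\sA_J)$, and the inclusions $R(\sA_J)\subset R(\sA)$ are equivariant. The pair $(\sA,w)$ is standard.

\begin{proposition}\label{prop:phi}
There is an $\fn$-equivariant graded algebra map $\varphi:\cO_\emptyset\to R(\sA)$ which is an isomorphism in simple weights. It carries $\cO_J$ into $R(\sA_J)$ for every $J$.
\end{proposition}

\begin{proof}
We check the relations of Proposition~\ref{prop:recognition}. Apply Lemma~\ref{lem:cocycle} to the circle in the $j$th factor of $(\CC^\times)^r$. It sweeps $x_j$ to $\xi_j$, and it acts trivially on $Z^{\alpha_i}$ for $i\neq j$. So we get a cocycle $c$ with $c(e_j)=\pm z_j$ and $c(e_i)=0$ for $i\neq j$. Evaluating it on the Serre relation $\ad(e_i)^{1-a_{ij}}e_j=0$ gives \eqref{eq:rel1}.

Next let $\alpha=\alpha_i+\alpha_j$, where $i=j$ is allowed. The class of $\frac1{2\pi i}d\log F_\alpha$ is a functional on $H_1(Z^\alpha)=H^3\sA_\alpha$. The class $\xi_ix_j$ is the loop which rotates the residue at a point of colour $i$. The class $\{x_i,x_j\}$ is the loop in which the two points circle each other once, with constant residues. By (Z5), the functional takes the values $d_i$ and $\kappa_{ij}$ on these loops. Its restriction to $H^3L_\alpha\sA$ is therefore a nonzero multiple of $d_it_{ij}+d_jt_{ji}+\kappa_{ij}s_{ij}$, and this functional is killed by $\partial$. By Lemma~\ref{lem:height2} and Observation~\ref{obs:ab},
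\[
b^{-1}\bigl(d_iv_i(z_j)+d_jv_j(z_i)\bigr)+a^{-1}\kappa_{ij}z_iz_j=0~.
\]
Multiplying all the $z_i$ by $-b/a$ turns this into \eqref{eq:rel2} and preserves \eqref{eq:rel1}. So Proposition~\ref{prop:recognition} gives $\varphi$.

The projection $\check G/\check B\to\check G/\check P_J$ embeds $\cO_J$ equivariantly in $\cO_\emptyset$. The cotangent space of $\check G/\check P_J$ at the fixed point is the nilradical of $\fp_J$, which is generated as an $\fn$-module by the $e_j$ with $j\notin J$. So $\cO_J$ is generated, as an algebra with an action of $\fn$, by the coordinates along the $f_j$ with $j\notin J$. For such $j$ we have $\sA_{J,\alpha_j}=\sA_{\alpha_j}$, and hence $z_j\in R(\sA_J)$. The last claim follows.
\end{proof}

\subsection{Proof of the main theorems}

Applying Construction~\ref{con:map} to $\varphi:\cO_J\to R(\sA_J)$ gives a map of graded $\EE_2$-algebras
\[
f:\sA_J\longrightarrow\sB_J
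\]
over $C^*(\fn)$. By construction, $\varphi$ is the composite of $\psi:\cO_J\cong R(\sB_J)$ with $R(f):R(\sB_J)\to R(\sA_J)$.

\begin{proposition}\label{prop:compare}
If $\dim R(\sA_J)_\alpha\geq\dim\cO_{J,\alpha}$ for all $\alpha$, then $f$ is an equivalence.
\end{proposition}

\begin{proof}
If $\alpha\in\Lambda_J$, then $\sA_{J,\alpha}=\Upsilon_\alpha$ by (Z3). So $f$ is an equivalence in this weight, by Lemmas~\ref{lem:w} and~\ref{lem:Bside}(3). If $\alpha=\alpha_j$ with $j\notin J$, both sides have one class in degree $1$ and one in degree $2$. The map is bijective in degree $1$ by the choice of $w$, and in degree $2$ because $\varphi$ is bijective in weight $\alpha_j$.

Now let $\alpha\notin\Lambda_J$ be nonsimple, and suppose that $f$ is an equivalence in the weights below $\alpha$. Then $f$ identifies $L_\alpha\sA_J$ with $L_\alpha\sB_J$; call this complex $L$. By Lemmas~\ref{lem:Aside}(3) and~\ref{lem:Bside}(2), we have a map of short exact sequences
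\[
\begin{array}{ccccccccc}
0&\to&H^{p-1}Q_\alpha\sA_J&\to&H^pL&\to&H^p\sA_{J,\alpha}&\to&0\\
&&\downarrow&&\|&&\downarrow\\
0&\to&H^{p-1}Q_\alpha\sB_J&\to&H^pL&\to&H^p\sB_{J,\alpha}&\to&0~.
\end{array}
\]
So the left vertical map is injective and the right one is surjective, and the cokernel of the former is the kernel of the latter. We show that this kernel vanishes for every $p$.
\begin{itemize}
\item For $p\geq4$, we have $H^{p-1}Q_\alpha\sB_J=0$, because $\sB_J$ is admissible.
\item For $p=3$, the left vertical map is an injection from a space of dimension $\dim R(\sA_J)_\alpha$ to one of dimension $\dim\cO_{J,\alpha}$. By hypothesis it is bijective.
\item For $p\leq1$, we have $H^p\sA_{J,\alpha}=0$ by Lemma~\ref{lem:Aside}(1).
\item Only $p=2$ remains. Both complexes have Euler characteristic zero, by Lemmas~\ref{lem:Aside}(2) and~\ref{lem:Bside}(3), so this kernel vanishes too.\qedhere
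\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C}]
For $J=\emptyset$, the hypothesis of Proposition~\ref{prop:compare} holds by Proposition~\ref{prop:Q}. So $f$ is an equivalence, and $\varphi:\cO_\emptyset\to R(\sA)$ is an isomorphism. For general $J$, it follows that $\varphi:\cO_J\to R(\sA_J)$ is injective, so the hypothesis holds again. Hence $f:\sA_J\to\sB_J$ is an equivalence, and $\varphi=R(f)\circ\psi$ is an equivariant isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B} and Proposition~\ref{prop:spectral}, there are monoidal equivalences
\[
\Perf(\sA_J)\simeq\Perf(\sB_J)\simeq\Coh(B\check B\times_{Y_J}B\check B)~.
\]
Passing to module categories gives the equivalence of 2-categories.
\end{proof}

\appendix
\section{Homogeneous functions}\label{app}

We record the elementary facts which make relative chains multiplicative.

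\begin{lemma}\label{lem:homog}
Let $\RR_{>0}^n$ act on a space $M$, and let $g_1,\dots,g_n$ be continuous real functions with $g_i(t\cdot x)=t_ig_i(x)$. Then the inclusion $\{\sum_ig_i<0\}\subset\bigcup_i\{g_i<0\}$ is a weak equivalence.
\end{lemma}

\begin{proof}
By descent for open covers, it suffices to check this on each intersection $V=\bigcap_{i\in I}\{g_i<0\}$ with $I\neq\emptyset$. Increasing the coordinates $t_i$ with $i\in I$ preserves $V\cap\{\sum_ig_i<0\}$, and it moves any compact subset of $V$ into this set.
\end{proof}

Let $\cP$ be the category of spaces with an action of $\RR_{>0}^r$ and functions $g_1,\dots,g_r$ as in the lemma. It is symmetric monoidal: we take the product of the spaces and add the functions.

\begin{lemma}\label{lem:theta}
The functor $\Theta_J(M):=C_*(M,\bigcup_{j\in J}\{g_j<0\})$ from $\cP$ to complexes is symmetric monoidal. For $J\subset J'$, the natural map $\Theta_J\to\Theta_{J'}$ is a monoidal transformation.
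\end{lemma}

\begin{proof}
Relative chains form a symmetric monoidal functor on open pairs. In $M\times M'$ we have inclusions
\[
\Bigl\{\sum_{j\in J}(g_j+g_j')<0\Bigr\}\subset\bigcup_{j\in J}\{g_j+g_j'<0\}\subset\bigcup_{j\in J}\bigl(\{g_j<0\}\cup\{g_j'<0\}\bigr)~.
\]
The second inclusion makes $\Theta_J$ oplaxly symmetric monoidal, naturally in $J$. The first inclusion and the composite are weak equivalences by Lemma~\ref{lem:homog}. So the structure maps are equivalences.
\end{proof}

\end{document}
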